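# Fuzzy Compact Lie Groups and Their de Rham Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich, Grandjean and Recknagel determined the algebra of functions, the differential forms and the cohomology of the fuzzy 3-sphere, a truncation of SU(2), and predicted similar results for other groups. We prove these results for every compact connected Lie group and every left-invariant metric. More generally, we compute Connes' differential forms and their cohomology, in all degrees, for every action of such a group on a unital $C^*$-algebra without non-trivial invariant ideals. For simple algebras exactly three types of calculus occur, and only one of them is the Chevalley–Eilenberg complex. In particular, the fuzzy 2-sphere has precisely the cohomology ring of $S^2$.

**Contents**

1. Introduction
2. Spectral data of fuzzy Lie groups
3. The de Rham complex
4. Cohomology of the de Rham complex
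5. The geometry of fuzzy Lie groups
6. Directions for future work

## 1. Introduction

In Connes' non-commutative geometry [Co], an algebra $\mathcal A$ and a Dirac operator $D$ determine a differential algebra $\Omega_D^\bullet(\mathcal A)$, which for a compact spin manifold is the de Rham complex. Its construction involves a quotient by an ideal of "auxiliary" forms. This ideal is defined only implicitly, and finding it is the main difficulty in examples.

One source of examples is conformal field theory, where the target of a Wess–Zumino–Witten model appears as a finite truncation of a compact Lie group [FG]. Fröhlich, Grandjean and Recknagel treat SU(2) with its round metric in [FGR, Theorems 3.1–3.4], following [Gr]. There the truncated functions generate all operators on the truncated Hilbert space, the modules of forms are free of ranks $1,3,3,1$, and the cohomology groups are free over $H^0$ of ranks $1,0,0,1$. The authors expect their analysis to extend to all compact, connected, simply connected groups. They also ask how generally the rank over $H^0$ can serve as a Betti number.

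Several related results have appeared since. Verhoeven [V] shows that, on any compact connected Lie group, the truncations of *all* continuous functions generate the full matrix algebra; the algebra of [FGR] has fewer generators. Similar generation results for certain fuzzy spheres are in [FP]. Rieffel [Ri1] determines the 1-forms over $\operatorname{End}V$ for an irreducible representation $V$ of a semisimple group. Forms over fuzzy spheres are studied in [CW], and forms of degree one and two over fuzzy conjugacy classes in [RS]. Levi-Civita connections for the SU(2) example and a variant of it are constructed in [BGM, BGL]. In other work, the Chevalley–Eilenberg complex is taken as the definition of forms [DKM, FaG].

The purpose of this paper is to prove the predictions of [FGR], and to compute $\Omega_D^\bullet(\mathcal A)$ and its cohomology without restrictions on the representation or the metric. Let a compact connected Lie group $G$ act on a simple unital $C^*$-algebra with smooth subalgebra $\mathcal A$, and choose any scalar product on the Lie algebra $\mathfrak g$, which we may assume to act faithfully. Everything depends on whether the action is implemented by elements $X_A\in\mathcal A$ satisfying the equation of a sphere,
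$$g^{AB}X_AX_B\in\mathbb C\,1 .$$
If it is not, $\Omega_D^\bullet(\mathcal A)$ is the Chevalley–Eilenberg complex, with cohomology
$$\mathcal A^G\otimes H^\bullet(G).$$
This case includes all fuzzy Lie groups and the irrational non-commutative torus. If it is, and the metric is bi-invariant, there are no auxiliary forms at all. For semisimple $G$, one generator of degree three in $H^\bullet(G)$ is then replaced by a generator of degree two. If it is, and the metric is not bi-invariant, auxiliary forms first appear in degree three, and the cohomology detects the subalgebra of $\mathfrak g$ that preserves the metric.

In section 2 we give a necessary and sufficient condition for truncated matrix coefficients to generate the full matrix algebra, and we introduce the spectral data. Section 3 classifies the de Rham complexes. It also treats non-simple algebras without invariant ideals, so that all ergodic actions are covered. The cohomology is computed in section 4, where we find that it need not be free over $H^0$. Section 5 deals with connections and with the $N=(1,1)$ complex of [FGR, section 3.4.2], whose cohomology was left undetermined there. Section 6 lists what remains open.

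## 2. Spectral data of fuzzy Lie groups

Throughout, $G$ is a compact connected Lie group. We write $\mathfrak g=\mathfrak z\oplus\mathfrak g'$, where $\mathfrak z$ is the centre and $\mathfrak g'=[\mathfrak g,\mathfrak g]$. Duals of Lie algebras are complexified, cohomology has complex coefficients, commutators and tensor products are graded, and repeated indices are summed.

### 2.1 The algebra of functions

For $\lambda\in\widehat G$, let $\mathcal F_\lambda\subset L^2(G)$ be the space of matrix coefficients of the irreducible representation $V_\lambda$. As a $G\times G$-module it is $V_\lambda^*\boxtimes V_\lambda$. For a finite non-empty set $\Lambda\subset\widehat G$, let $P$ be the orthogonal projection onto
$$\mathcal H_\Lambda=\bigoplus_{\lambda\in\Lambda}\mathcal F_\lambda .$$
Given a set $\Sigma\subset\widehat G$ closed under duals, let $\mathcal A(\Lambda,\Sigma)\subset\operatorname{End}\mathcal H_\Lambda$ be the unital algebra generated by the operators $PfP$ with $f\in\mathcal F_\sigma$, $\sigma\in\Sigma$. It is a $*$-algebra, stable under conjugation by $G\times G$.

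Join $\lambda,\mu\in\Lambda$ by an edge labelled $\sigma\in\Sigma$ whenever $V_\mu$ occurs in $V_\sigma\otimes V_\lambda$. Loops are allowed. The products $\mathcal F_\sigma\mathcal F_\lambda$ span the matrix coefficients of $V_\sigma\otimes V_\lambda$. Hence this edge is present exactly when some $PfP$ with $f\in\mathcal F_\sigma$ has a non-zero block from $\mathcal F_\lambda$ to $\mathcal F_\mu$.

**Theorem 2.1** *The equality $\mathcal A(\Lambda,\Sigma)=\operatorname{End}\mathcal H_\Lambda$ holds if and only if*

1) *the graph is connected, and*
2) *each simple ideal of $\mathfrak g$ acting non-trivially on some $V_\lambda$, $\lambda\in\Lambda$, acts non-trivially on $V_\sigma$ for some edge label $\sigma$.*

*Proof:* Write $\mathcal A=\mathcal A(\Lambda,\Sigma)$. If 1) fails, a component of the graph gives a proper invariant subspace. If 2) fails for an ideal $\mathfrak s$, translations along $\mathfrak s$ are non-scalar operators commuting with $\mathcal A$. So both conditions are necessary.

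Assume 1) and 2). The $\mathcal F_\lambda$ are irreducible and pairwise inequivalent, so by 1) the only projections commuting with both $\mathcal A$ and $G\times G$ are $0$ and $1$. The connected group $G\times G$ fixes every central projection of $\mathcal A$. Thus $\mathcal A$ is a factor (for the truncations of [FGR] this much is due to [Gr]):
$$\mathcal H_\Lambda=U\otimes U',\qquad \mathcal A=\operatorname{End}U\otimes1 .$$
Derivations of $\operatorname{End}U$ are inner, so $Y\in\mathfrak g\oplus\mathfrak g$ acts as $\rho(Y)\otimes1+1\otimes\rho'(Y)$. If we require $\operatorname{Tr}\rho(Y)=0$, then $\rho$ and $\rho'$ are unitary representations. By the remark on projections, $U'$ is irreducible, say $U'=U_1'\boxtimes U_2'$.

Suppose $\dim U'>1$. Then some simple ideal $\mathfrak s$, in the first copy of $\mathfrak g$ say, acts non-trivially on $U'$. We claim that it acts trivially on $U$. Otherwise, take an irreducible summand $U_1\boxtimes U_2$ of $U$ on which it acts non-trivially. Both $\operatorname{End}U_1$ and $\operatorname{End}U_1'$ contain the self-dual $\mathfrak g$-module $\mathbb C\oplus\mathfrak s_{\mathbb C}$. Therefore
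$$\dim\operatorname{End}_{\mathfrak g}(U_1\otimes U_1')=\dim(\operatorname{End}U_1\otimes\operatorname{End}U_1')^{\mathfrak g}\ge2 .$$
So $(U_1\otimes U_1')\boxtimes(U_2\otimes U_2')\subset\mathcal H_\Lambda$ contains two irreducible summands with the same second factor. This is impossible in $\bigoplus V_\lambda^*\boxtimes V_\lambda$, and the claim follows.

Thus $\mathfrak s$ commutes with $\mathcal A$, although it acts non-trivially on $\mathcal H_\Lambda$. For an edge label $\sigma$, the equivariant map $f\mapsto PfP$ is non-zero on $\mathcal F_\sigma$, hence injective. So $\mathfrak s$ acts trivially on every such $V_\sigma$, contrary to 2). ∎

**Corollary 2.2** *We have $\mathcal A(\Lambda,\Sigma)=\operatorname{End}\mathcal H_\Lambda$ in each of the following cases:*

a) *$\Lambda$ contains the trivial representation and the graph is connected;*

b) *$\Lambda$ contains the trivial representation, is closed under duals, and $\Sigma=\Lambda$;*

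c) *$\Sigma=\widehat G$.*

*Proof:* a) In a connected graph, an ideal acting trivially on one vertex and on all labels acts trivially on all vertices. b) Each $\lambda$ is joined to the trivial representation by an edge labelled $\lambda$. c) Any two vertices are joined, and if $\mathfrak s$ acts non-trivially on $V_\lambda$, then $\mathfrak s_{\mathbb C}$ labels a loop at $\lambda$. ∎

Part b), applied to the integrable weights of level $k$, is the statement predicted after Theorem 3.1 of [FGR]. Part c) is contained in [V]. By a), far fewer generators suffice: for SU($N$) at any level, the $N^2$ coordinate functions and their conjugates are enough.

If $\Lambda$ is as in b) and has more than one element, we call $\operatorname{End}\mathcal H_\Lambda$, with $G$ acting through left translations, a *fuzzy Lie group*.

### 2.2 The $N=1$ data associated to a group action

Let $\alpha$ be a strongly continuous action of $G$ on a unital $C^*$-algebra $\mathfrak A$, and let $\mathcal A$ be the algebra of smooth elements. A basis $T_1,\dots,T_n$ of $\mathfrak g$ gives derivations of $\mathcal A$ with $[\partial_A,\partial_B]=f_{AB}^C\partial_C$. Choose any scalar product $g_{AB}$ on $\mathfrak g$, use it to raise and lower indices, and put
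$$\mathfrak h=\{\,Y\in\mathfrak g\mid \operatorname{ad}_Y\text{ is skew-symmetric}\,\}.$$
This is the Lie algebra of a closed subgroup. It equals $\mathfrak g$ exactly when the metric is bi-invariant.

Let $\psi^A$ be self-adjoint operators on a finite-dimensional space $W\neq0$ with $\{\psi^A,\psi^B\}=2g^{AB}$. In a faithful covariant representation on $\mathcal H_0$, with skew-adjoint generators $L_A$, the Dirac operator is $D=iL_A\otimes\psi^A+1\otimes M$. Here $M$ is any self-adjoint operator on $W$, for example the cubic term of [FGR, (3.9)]. We shall only use the formula
$$[D,a]=\partial_Aa\otimes i\psi^A. \tag{2.1}$$
Let $\Omega^\bullet(\mathcal A)$ be the universal differential algebra, and set $\pi(a_0\,\delta a_1\cdots\delta a_k)=a_0[D,a_1]\cdots[D,a_k]$. With $J^k$ the kernel of $\pi$ in degree $k$ and $J=\bigoplus J^k$, the space $J+\delta J$ is a differential ideal, and
$$\Omega_D^\bullet(\mathcal A)=\Omega^\bullet(\mathcal A)/(J+\delta J).$$

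If an ideal $\mathfrak k\subset\mathfrak g$ acts trivially, (2.1) involves only the subspace $(\mathfrak g/\mathfrak k)^*$ of $\mathfrak g^*$ with its induced scalar product. Dividing $G$ by the kernel of $\alpha$, we may therefore assume that $\mathfrak g$ acts faithfully. We do so, and we exclude the trivial case $n=0$. The $\partial_A$ preserve self-adjointness, so they are linearly independent over $\mathbb C$.

For use in subsection 5.2, we also admit non-degenerate *indefinite* forms $g_{AB}$, provided that $\mathfrak A$ is simple, $\mathfrak g$ is semisimple and acts faithfully, and the form is invariant. In that case (2.1) serves as a definition, and the $\psi^A$ need not be self-adjoint.

Except in subsection 3.3, we assume that $\mathfrak A$ is *simple*. Then $\mathcal A$ has centre $\mathbb C$. It is also simple: a non-zero ideal is dense in $\mathfrak A$, so it contains an invertible element, whose inverse is smooth.

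**Lemma 2.3** *If $E$ is a finite-dimensional vector space, every sub-bimodule of $\mathcal A\otimes E$ equals $\mathcal A\otimes E'$ for a subspace $E'$. Every element of $\mathcal A^n$ has the form $\big(\sum_ia_i\,\partial_Ab_i\big)_{A=1}^n$.*

*Proof:* The first statement holds because $\mathcal A$ is a simple bimodule with endomorphism ring $\mathbb C$. By the Leibniz rule, the tuples in the second statement form a sub-bimodule $\mathcal A\otimes E'$ of $\mathcal A\otimes\mathbb C^n$. A non-zero functional vanishing on $E'$ would give a linear relation among the $\partial_A$. ∎

**Definition 2.4** The data are *spherical* if there are $X_A\in\mathcal A$ such that $\partial_A=[X_A,\cdot\,]$ and $Q=X^AX_A$ is a scalar. They are of

- *type I* if they are not spherical;
- *type II* if they are spherical and $\mathfrak h=\mathfrak g$;
- *type III* if they are spherical and $\mathfrak h\ne\mathfrak g$.

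We extend $T_A\mapsto X_A$ to a linear map $Y\mapsto X_Y$.

**Lemma 2.5** *For spherical data, the $X_A$ are unique and skew-adjoint, and $[X_Y,X_Z]=X_{[Y,Z]}$ for $Y\in\mathfrak h$, $Z\in\mathfrak g$.*

*Proof:* The elements $1,X_1,\dots,X_n$ are linearly independent. Any other choice is $X_A+c_A$ with scalars $c_A$. It changes $Q$ by $2c_AX^A$ plus a scalar, so $c_A=0$. Since $-X_A^*$ is another choice, $X_A^*=-X_A$. Finally, $[X_Y,X_A]=X_{[Y,T_A]}+c'_A$ with scalars $c'_A$. For $Y\in\mathfrak h$ this gives $0=[X_Y,Q]=2c'_AX^A$. ∎

**Proposition 2.6** *Fuzzy Lie groups are of type I for every scalar product on $\mathfrak g$.*

*Proof:* An element of $\mathfrak g$ acting trivially on $\operatorname{End}\mathcal H_\Lambda$ acts on $\mathcal H_\Lambda$ by a scalar, which is zero because it kills the constants. So the generators $L_A$ remain defined after division by the kernel. They are skew-adjoint and commute with complex conjugation, hence traceless.

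If the data were spherical, we would have $X_A=L_A+iv_A$ with $v_A$ real. Applying $Q$ to the constant function gives $Q=-v^Av_A$. Taking traces then gives $\operatorname{Tr}L^AL_A=0$, so all $L_A$ vanish, a contradiction. ∎

The irrational non-commutative torus is also of type I, since its derivations are outer. For $V$ irreducible with $\dim V>1$ and a bi-invariant metric, $\operatorname{End}V$ is of type II. This covers the fuzzy 2-sphere with the Dirac operator of [GP] and the fuzzy coadjoint orbits of [Ri2]. For SU(2) acting on $M_2(\mathbb C)$, every non-round metric gives type III, because each element of $\mathfrak{su}(2)$ has scalar square.

## 3. The de Rham complex

We first describe the represented forms and the auxiliary 2-forms. We then determine the whole ideal of auxiliary forms.

### 3.1 Auxiliary 2-forms

Let $R=R(\mathfrak g)$ be the graded algebra generated by the dual basis $\theta^A\in\mathfrak g^*$ in degree one and a central element $t$ in degree two, with relations
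$$\theta^A\theta^B+\theta^B\theta^A=2g^{AB}\,t. \tag{3.1}$$
It is spanned by the monomials $t^j\theta^{A_1}\cdots\theta^{A_m}$ with $A_1<\dots<A_m$. Under $\theta^A\mapsto i\psi^A$, $t\mapsto-1$, the monomials of a fixed degree become linearly independent operators on $W$, because a complex Clifford algebra has no non-trivial $\mathbb Z_2$-graded ideal. Hence the monomials form a basis, $t$ is not a zero divisor, and $R/tR=\bigwedge\mathfrak g^*$.

We may thus regard $\pi$ as a graded homomorphism with kernel $J$,
$$\pi:\Omega^\bullet(\mathcal A)\longrightarrow\mathcal A\otimes R,\qquad\pi(\delta a)=\partial_Aa\,\theta^A .$$
Modulo $t$, it is the morphism of differential algebras from $\Omega^\bullet(\mathcal A)$ to the Chevalley–Eilenberg complex $C(\mathfrak g;\mathcal A)=\mathcal A\otimes\bigwedge\mathfrak g^*$, whose differential is given by
$$a\mapsto\partial_Aa\,\theta^A,\qquad\theta^C\mapsto-\tfrac12f^C_{AB}\theta^A\theta^B .$$
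This morphism kills $J$, hence also $\delta J$. Therefore
$$\pi(\delta J)\subset\mathcal A\otimes tR. \tag{3.2}$$
So far simplicity has not been used. By Lemma 2.3, $\pi$ is onto, and the ideal $\pi(\delta J)$ equals $\mathcal A\otimes I$ for a graded ideal $I\subset tR$. Thus
$$\Omega_D^\bullet(\mathcal A)=\mathcal A\otimes R/I .$$

**Lemma 3.1** *We have $t\in I$ if and only if the data are of type I. For spherical data,*
$$\delta\theta^C=-\tfrac12f^C_{AB}\theta^A\theta^B+2tX^C. \tag{3.3}$$

*Proof:* Put $\Delta=g^{AB}\partial_A\partial_B$. For $\eta=\sum a_i\delta b_i$, let $\eta_A=\sum a_i\partial_Ab_i$. The Leibniz rule and (3.1) give
$$\pi(\delta\eta)=\big(\partial_A\eta_B-\tfrac12f_{AB}^C\eta_C\big)\theta^A\theta^B-t\sum a_i\Delta b_i. \tag{3.4}$$
So $t\notin I$ if and only if $\sum a_i\Delta b_i=0$ whenever all $\eta_A$ vanish. By Lemma 2.3, this says that $(\eta_A)\mapsto\sum a_i\Delta b_i$ is a well-defined left module map $\mathcal A^n\to\mathcal A$. Equivalently, there are $X^A\in\mathcal A$ with
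$$\Delta b=-2(\partial_Ab)X^A\qquad\text{for all }b\in\mathcal A. \tag{3.5}$$

Assume (3.5), and insert it into $\Delta(bc)=(\Delta b)c+b\Delta c+2\,\partial_Ab\,\partial^Ac$. The result is
$$\partial_Ab\,\big(\partial^Ac-[X^A,c]\big)=0 .$$
Multiplying from the left and summing, we conclude from Lemma 2.3 that $\partial_A=[X_A,\cdot\,]$. Now whenever $\partial_A=[X_A,\cdot\,]$, one has the identity
$$\Delta b=[X^AX_A,b]-2(\partial_Ab)X^A .$$
Hence (3.5) holds exactly when the $X_A$ are as in Definition 2.4. Taking $\eta_A=\delta_A^C$ in (3.4) and using (3.5) gives (3.3). ∎

### 3.2 Forms of higher degree

In type I, Lemma 3.1 and (3.2) show that $I=tR$. Now let the data be spherical, and put $\vartheta=X_A\theta^A$. Since $[\vartheta,a]=\delta a$ and $[\vartheta,\theta^C]=2tX^C$, we have
$$\delta=[\vartheta,\cdot\,]+d,\qquad d\mathcal A=0,\qquad d\theta^C=-\tfrac12f^C_{AB}\theta^A\theta^B, \tag{3.6}$$
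where $d$ is an odd derivation of $\Omega_D^\bullet(\mathcal A)$. From (3.1) we get $[d\theta^A,\theta^B]=-2t\,f^A_{CE}\,g^{EB}\theta^C$, and therefore
$$d(\theta^A\theta^B+\theta^B\theta^A)=-2t\,S^{AB},\qquad S^{AB}=\big(f^A_{CE}\,g^{EB}+f^B_{CE}\,g^{EA}\big)\theta^C. \tag{3.7}$$
The linear forms $S^{AB}$ belong to the annihilator $\mathfrak h^\perp\subset\mathfrak g^*$. Let $I_0\subset R$ be the ideal generated by $t\,\mathfrak h^\perp$. We show that $I=I_0$.

*The inclusion $I_0\subset I$.* This is trivial in type II. In type III, use an orthonormal basis. By (3.1) and (3.7), $\delta^{AB}dt=-tS^{AB}$ in $\Omega_D^3(\mathcal A)$. So $I$ contains $t$ times each entry of the trace-free part of $S$. The common kernel of these entries consists of those $Y\in\mathfrak g$ for which $\operatorname{ad}_Y+\operatorname{ad}_Y^T=\kappa\,1$ for some $\kappa$. But then $\kappa|Y|^2=2\langle[Y,Y],Y\rangle=0$, so this kernel is $\mathfrak h$. The entries therefore span $\mathfrak h^\perp$.

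*The inclusion $I\subset I_0$.* Define $d$ on the generators of $R/I_0$ by (3.6) and $dt=0$. By (3.7) this is compatible with (3.1), and it is compatible with the centrality of $t$. In type III we must also check the relations $t\xi=0$ for $\xi\in\mathfrak h^\perp$. Since $t\xi^2=|\xi|^2t^2$ for real $\xi$, we have
$$I_0=t\,(tR+\mathfrak h^\perp R). \tag{3.8}$$
As $\mathfrak h$ is a subalgebra, $d\xi$ restricts to zero on $\mathfrak h$, so $t\,d\xi\in I_0$, as required.

Thus (3.6) defines an odd derivation $\delta$ of $\mathcal A\otimes R/I_0$. By (3.5),
$$\delta^2b=t\,\big(\Delta b+2(\partial_Ab)X^A\big)=0\qquad(b\in\mathcal A).$$
The derivation $\delta^2$ then vanishes on the generators $\mathcal A$ and $\delta\mathcal A$, hence everywhere. So $\pi$ modulo $I_0$ is a morphism of differential algebras. It kills $J$, hence $\delta J$, which proves the inclusion.

We have proved the following classification.

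**Theorem 3.2** *Let $\mathfrak A$ be simple. Then all $\Omega_D^k(\mathcal A)$ are free modules with central bases, and the differential algebra is as follows.*

I) *In type I, $\Omega_D^\bullet(\mathcal A)=C(\mathfrak g;\mathcal A)$. The rank in degree $k$ is $\binom nk$.*

II) *In type II, $\delta J\subset J$ and $\Omega_D^\bullet(\mathcal A)=\mathcal A\otimes R$. The rank in degree $k$ is $\sum_{j\ge0}\binom n{k-2j}$.*

III) *In type III, $\Omega_D^\bullet(\mathcal A)=\mathcal A\otimes R/(t\,\mathfrak h^\perp)$, and $t^2=0$. The rank in degree $k$ is $\binom nk+\binom{\dim\mathfrak h}{k-2}$.*

*In types II and III the differential is (3.6), and $\delta t=0$.*

The theorem covers all finite-dimensional $C^*$-algebras as well. Their central projections are $G$-invariant and commute with $D$, so the forms split over the simple summands.

### 3.3 Algebras that are not simple

In this subsection, $\mathfrak A$ is not simple but has no closed invariant ideals other than $0$ and $\mathfrak A$. The latter condition holds for every ergodic action, as one sees by averaging a positive element of an invariant ideal. Choose a maximal ideal $\mathfrak m$. Its stabilizer $K$ is a proper closed subgroup of $G$, and it acts on the simple algebra $\mathfrak B=\mathfrak A/\mathfrak m$. Let $K_0$ be the kernel of this action. Then $K$ also acts on $G/K_0$ from the right.

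**Theorem 3.3** *In this situation $\Omega_D^\bullet(\mathcal A)$ is the algebra $\mathcal E$ of $K$-equivariant smooth $\mathfrak B$-valued differential forms on $G/K_0$, for every scalar product on $\mathfrak g$. Its cohomology is $\big(H^\bullet(G/K_0)\otimes\mathfrak B\big)^K$.*

*Proof:* Send $a\in\mathfrak A$ to the function $x\mapsto\alpha_x^{-1}(a)\bmod\mathfrak m$ on $G$. This maps $\mathfrak A$ to $C(G,\mathfrak B)^K$, the section algebra of a bundle over $G/K$ with fibre $\mathfrak B$. The kernel is an invariant ideal, hence zero. Evaluations at distinct points of $G/K$ have distinct maximal ideals as kernels, so the image attains arbitrary values at any two points. A $C^*$-subalgebra of sections with this property is the whole algebra [Di, §11.5]. Thus $\mathcal A=C^\infty(G,\mathfrak B)^K$, the $\partial_A$ are right-invariant vector fields, and $C(\mathfrak g;\mathcal A)$ is the complex of $K$-equivariant $\mathfrak B$-valued forms on $G$. Its differential subalgebra $\mathcal E$ contains $\mathcal A$.

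Over a small chart $U\subset G/K$, the space $G/K_0$ is $U\times K/K_0$. It has a $K$-invariant coframe consisting of the coordinate differentials of $U$ and a basis $\omega^j$ of right-invariant forms on $K/K_0$. Lemma 2.3 did not use connectedness, so it applies to $K/K_0$ acting on $\mathfrak B$. It expresses each $\omega^j$ as a finite sum $\sum b\,db'$, where $b,b'$ are smooth equivariant functions independent of the point of $U$. Using cut-off functions on $G/K$, we obtain $\pi(\Omega^1(\mathcal A))=\mathcal E^1$. Reduction modulo $t$ therefore maps $\pi(\Omega^\bullet(\mathcal A))$ onto $\mathcal E$.

An element of $\pi(\Omega^\bullet(\mathcal A))$ supported over $U$ can be expanded in powers of $t$ times ordered monomials in the coframe, with coefficients in $\mathcal A$. It vanishes modulo $t$ only if the coefficients of $t^0$ vanish. By a partition of unity, the kernel of the reduction is $t\,\pi(\Omega^\bullet(\mathcal A))$.

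In view of (3.2), it remains to show that $t\in\pi(\delta J)$. We argue as in the commutative case [Co]. For real $f\in C^\infty(G/K)$, the form $f\,\delta f-(\delta f)f$ lies in $J^1$, and $\pi$ maps its differential to $2t|df|^2$. Since $\dim G/K>0$, a finite sum of functions $|df|^2$ is invertible.

Finally, the complex of all $\mathfrak B$-valued forms has cohomology $H^\bullet(G/K_0)\otimes\mathfrak B$ by de Rham's theorem. Averaging over $K$ gives the last statement. ∎

## 4. Cohomology of the de Rham complex

We return to simple algebras, write $H^\bullet$ for the cohomology of $\Omega_D^\bullet(\mathcal A)$, and treat the three types separately.

### 4.1 Lie algebra cohomology and type I

We use three classical facts; see [CE, Ksz].

(a) The ring $H^\bullet(\mathfrak g)=H^\bullet(G)$ is identified with $(\bigwedge\mathfrak g^*)^{\mathfrak g}$. It is an exterior algebra on generators of odd degree. These may be chosen to include a basis of $\mathfrak z^*$ and the Cartan 3-forms of the simple ideals.

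(b) Let $\mathfrak l$ be the Lie algebra of a closed connected subgroup of $G$, and let $\mathcal M$ be a closed $G$-submodule of the Fréchet space $\mathcal A$. Then $H^\bullet(\mathfrak l;\mathcal M)=\mathcal M^{\mathfrak l}\otimes H^\bullet(\mathfrak l)$, by inclusion of the invariants. Indeed, in a basis orthonormal for an invariant scalar product, $\sum\partial_A\otimes\iota_A$ is a homotopy from the Casimir operator $\sum\partial_A^2$ to zero. On the kernel of the averaging map this operator is invertible, by integration against the Green function of the subgroup.

(c) If $x\in(\bigwedge\mathfrak g^*)^{\mathfrak g}$, then $\iota_Zx$ is closed for all $Z$ and exact for $Z\in\mathfrak g'$. Indeed, with $d_0$ the differential of $\bigwedge\mathfrak g^*$, Cartan's formulas give $d_0\iota_Zx=0$ and $\iota_{[Y,Z]}x=d_0\,\iota_Y\iota_Zx$.

Theorem 3.2, Proposition 2.6 and (b) yield the following.

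**Theorem 4.1** *In type I, $H^\bullet\cong\mathcal A^G\otimes H^\bullet(G)$ as graded algebras. In particular, for a fuzzy Lie group on which $\mathfrak g$ acts faithfully, and for every left-invariant metric,*
$$H^\bullet\cong\Big(\bigoplus_{\lambda\in\Lambda}\operatorname{End}V_\lambda\Big)\otimes H^\bullet(G).$$
*Thus $H^p$ is free over $H^0$, and its rank is the $p$-th Betti number of $G$.*

For SU(2) with the round metric, this is Theorem 3.4 of [FGR].

### 4.2 An exact sequence, and type III

Let the data be spherical, and write $\Omega=\Omega_D^\bullet(\mathcal A)$. By Theorem 3.2 and (3.8), there is an exact sequence of complexes
$$0\longrightarrow C^{\bullet-2}(\mathfrak h;\mathcal A)\xrightarrow{\ t\ }\Omega/t^2\Omega\longrightarrow C^\bullet(\mathfrak g;\mathcal A)\longrightarrow0. \tag{4.1}$$
The first map extends a cochain from $\mathfrak h$ to $\mathfrak g$ in any way and multiplies it by $t$. For $x\in\bigwedge^k\mathfrak g^*$, let $\hat x\in R^k$ be its totally antisymmetric lift.

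**Lemma 4.2** *We have $d\hat x\equiv\widehat{d_0x}$ modulo $t^2\Omega$. In a basis adapted to $\mathfrak g=\mathfrak z\oplus\mathfrak g'$, the connecting map of (4.1) is*
$$\beta_k:\mathcal A^G\otimes H^k(\mathfrak g)\to\mathcal A^{\mathfrak h}\otimes H^{k-1}(\mathfrak h),\qquad\beta_k(a\otimes x)=2\sum_{T_A\in\mathfrak z}aX^A\otimes(\iota_Ax)|_{\mathfrak h}.$$

*Proof:* Define a linear involution $\tau$ of $R/I$ by
$$\tau\theta^A=\theta^A,\qquad\tau t=-t,\qquad\tau(uv)=(-1)^{|u||v|}\tau(v)\tau(u).$$
The derivations $\tau d\tau$ and $d$ agree on generators, so they are equal. All antisymmetric lifts are fixed by $\tau$. Hence $d\hat x-\widehat{d_0x}$ is a $\tau$-invariant multiple of $t$. Since $\tau=-1$ on multiples of $t$ modulo $t^2$, the first claim follows.

For invariant $a$ and $x$, eq. (3.6) now gives
$$\delta(a\hat x)\equiv aX_A[\theta^A,\hat x]\equiv2t\,aX^A\,\iota_Ax\pmod{t^2}.$$
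By (b), the class of $aX^A\otimes(\iota_Ax)|_{\mathfrak h}$ is unchanged if we average its coefficients over the subgroup belonging to $\mathfrak h$. After averaging, the terms with $T_A\in\mathfrak g'$ are exact by (c). If $T_A\in\mathfrak z$, then $\theta^A$ is invariant, so its metric dual $g^{AB}T_B$ commutes with $\mathfrak h$. By Lemma 2.5, $X^A$ is then already $\mathfrak h$-invariant. ∎

In type III we have $t^2=0$, so the middle term of (4.1) is $\Omega$ itself.

**Theorem 4.3** *In type III there are exact sequences*
$$0\to\operatorname{coker}\beta_{k-1}\to H^k\to\ker\beta_k\to0 .$$
*If $\mathfrak g$ is semisimple, then $\beta=0$ and, as vector spaces,*
$$H^k\cong\big(\mathcal A^G\otimes H^k(\mathfrak g)\big)\oplus\big(\mathcal A^{\mathfrak h}\otimes H^{k-2}(\mathfrak h)\big).$$

For example, let $G=\mathrm{SU}(2)\times\mathrm{SU}(2)$ act on $\operatorname{End}(\mathbb C^2\oplus\mathbb C^2)$, each factor acting on one summand. Give the first factor a non-round Berger metric and the second a round metric. The operator $L^AL_A$ is a negative scalar on each summand, and we scale the second metric so that the two scalars agree. The data are then of type III, with $\mathfrak h=\mathfrak u(1)\oplus\mathfrak{su}(2)$. We find
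$$H^0=\mathcal A^G=\mathbb C^2,\qquad H^2=\mathcal A^{\mathfrak h}=\mathbb C^3 .$$
So $H^2$ is not free over $H^0$. This possibility was raised in [FGR, section 3.2.2], and it already occurs for $4\times4$ matrices.

### 4.3 Type II

By Lemma 2.5, $X$ is now a representation of $\mathfrak g$ by bounded skew-adjoint operators. It is a finite sum of isotypic components. For $\mathfrak g'$, this holds because $X$ integrates to a compact group and has bounded Casimir operator. The centre $\mathfrak z$ is spanned by elements $Z$ with $\exp Z=1$. For these, $e^{X_Z}$ is central and hence scalar, so $X_Z$ has finite spectrum.

The $X_A$ therefore generate a finite-dimensional unital algebra $\bigoplus_\lambda\operatorname{End}V_\lambda$, where the $V_\lambda$ are inequivalent irreducible $\mathfrak g$-modules. Its commutant in $\mathcal A$ is $\mathcal A^G$. If $p_\lambda$ are its minimal central projections, then $p_\lambda\mathcal Ap_\lambda=p_\lambda\mathcal A^G\otimes\operatorname{End}V_\lambda$.

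The complex $\Omega$ is the direct sum of the subcomplexes $p_\lambda\mathcal Ap_\mu\otimes R$. For $\lambda\ne\mu$, the module $p_\lambda\mathcal Ap_\mu$ has no invariants, so by (b) the subcomplex is acyclic modulo $t$. Multiplication by $t$ is then an isomorphism on its cohomology, which vanishes by induction on the degree. Hence
$$H^\bullet=\bigoplus_\lambda p_\lambda\mathcal A^G\otimes H^\bullet(\mathcal K_\lambda),\qquad\mathcal K_\lambda=\operatorname{End}V_\lambda\otimes R. \tag{4.2}$$

**Lemma 4.4** *Let $\mathcal K$ be a graded differential algebra, and let $u=\delta w$ be central, of even degree, and not a zero divisor. If $H^\bullet(\mathcal K/u\mathcal K)$ is graded commutative, then $H^\bullet(\mathcal K)\cong H^\bullet(\mathcal K/u\mathcal K)/([w])$ as graded algebras.*

*Proof:* Multiplication by $u$ is zero on $H^\bullet(\mathcal K)$. The long exact sequence therefore identifies $H^\bullet(\mathcal K)$ with the kernel of the odd derivation $b[y]=[u^{-1}\delta y]$ of $H^\bullet(\mathcal K/u\mathcal K)$. We have $b^2=0$ and $b[w]=1$, so $y=b([w]y)+[w]\,by$ for every class $y$. Hence $H^\bullet(\mathcal K/u\mathcal K)=\ker b\oplus[w]\ker b$. Since $[w]^2=0$, the second summand is the ideal generated by $[w]$. ∎

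*Suppose that $\mathfrak z$ acts non-trivially on $V_\lambda$.* By (3.3) there is $\xi\in\mathfrak z^*$ with $\delta\xi=t$ in $\mathcal K_\lambda$. Lemma 4.4 and (b) give
$$H^\bullet(\mathcal K_\lambda)\cong H^\bullet(\mathfrak g)/(\xi). \tag{4.3}$$

*Suppose that $\mathfrak z$ acts trivially on $V_\lambda$.* Then $\mathfrak g'\neq0$, since otherwise the scalar $Q$ would be zero and all $X_A$ would vanish. We have
$$\mathcal K_\lambda=R(\mathfrak z)\otimes_{\mathbb C[t]}\mathcal K,\qquad\mathcal K=\operatorname{End}V_\lambda\otimes R(\mathfrak g'),$$
where $R(0)=\mathbb C[t]$. The factor $R(\mathfrak z)$ is free over $\mathbb C[t]$ and has zero differential. It remains to compute $H^\bullet(\mathcal K)$, which we do by applying Lemma 4.4 to a multiple of $t^2$.

First we determine the ring $H^\bullet(\mathcal K/t^2\mathcal K)$. The calculation in Lemma 4.2 applies to $\mathcal K$ and shows that the connecting map vanishes. So there is an exact sequence
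$$0\to H^{\bullet-2}(\mathfrak g')\xrightarrow{\ t\ }H^\bullet(\mathcal K/t^2\mathcal K)\to H^\bullet(\mathfrak g')\to0. \tag{4.4}$$
Each class in the middle has a representative $\hat x+tv$, with $x$ an invariant scalar form. Scalar forms are graded central modulo $t$, so for two such representatives
$$[\hat x+tv,\ \hat y+tv']\equiv[\hat x,\hat y]\equiv\pm2t\,g^{AB}\,\iota_Ax\wedge\iota_By\pmod{t^2}.$$
By (c), the right-hand side is exact. Thus the middle term of (4.4) is graded commutative. Any choice of lifts of the exterior generators in (a) now defines an algebra homomorphism, which by (4.4) is an isomorphism
$$\mathbb C[t]/(t^2)\otimes H^\bullet(\mathfrak g')\cong H^\bullet(\mathcal K/t^2\mathcal K). \tag{4.5}$$

Next we show that $t^2$ is exact. The primitive is a homogeneous version of the cubic Dirac element of Kostant [Ko] and Alekseev–Meinrenken [AM]. Fix a simple ideal $\mathfrak s$; it is orthogonal to the other ones. Choose a basis of $\mathfrak s$ with $g_{AB}=\varepsilon\delta_{AB}$, $\varepsilon=\pm1$, and let indices run over this basis only. Put
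$$\vartheta_{\mathfrak s}=X_A\theta^A,\qquad\varphi=g_{AB}\,\theta^Ad\theta^B=-\tfrac12f_{ABC}\,\theta^A\theta^B\theta^C .$$
Then $\varphi$ is the antisymmetric lift of a Cartan 3-form of $\mathfrak s$, which we also denote by $\varphi$. From (3.1),
$$\vartheta_{\mathfrak s}^2=tX^AX_A-X_A\,d\theta^A,\qquad[\theta^A,\varphi]=6t\,d\theta^A .$$
With (3.6), this gives
$$\delta\vartheta_{\mathfrak s}=2tX^AX_A-X_A\,d\theta^A,\qquad\delta\varphi=6tX_A\,d\theta^A+d\varphi .$$
By Lemma 4.2, both $d^2\theta^A$ and $d\varphi$ are divisible by $t^2$. For reasons of degree, $d^2\theta^A=0$ and $d\varphi$ is a scalar multiple of $t^2$. The scalar is read off from $d\varphi=\varepsilon\sum_A(d\theta^A)^2$, using $(\theta^B\theta^C)^2=-t^2$ for $B\ne C$. It equals $-\frac\varepsilon2\sum(f^A_{BC})^2$. Hence $w=6t\vartheta_{\mathfrak s}+\varphi$ satisfies
$$\delta w=\varepsilon\Big(12\sum_AX_A^2-\frac12\sum_{A,B,C}(f^A_{BC})^2\Big)\,t^2 .$$
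The bracket is a scalar on $V_\lambda$ by Schur's lemma. It is strictly negative because the $X_A$ are skew-adjoint.

Take $[w]$ as the lift of $\varphi$ in (4.5). Lemma 4.4 then gives
$$H^\bullet(\mathcal K_\lambda)\cong R(\mathfrak z)/(t^2)\otimes H^\bullet(\mathfrak g')/(\varphi). \tag{4.6}$$
We collect these results.

**Theorem 4.5** *In type II, the graded algebra $H^\bullet$ is given by (4.2), where $H^\bullet(\mathcal K_\lambda)$ is (4.3) if $\mathfrak z$ acts non-trivially on $V_\lambda$ and (4.6) otherwise. If $\mathfrak g$ is semisimple and $\varphi$ is the Cartan 3-form of a simple ideal, then*
$$H^\bullet\cong\mathcal A^G\otimes\mathbb C[t]/(t^2)\otimes H^\bullet(G)/(\varphi),\qquad\deg t=2 .$$

For the fuzzy 2-sphere $\operatorname{End}V_j$, with any spin $j>0$, we obtain
$$H^\bullet\cong\mathbb C[t]/(t^2)\cong H^\bullet(S^2),$$
although the 1-forms have rank three and there are non-zero forms of every degree. For a non-trivial irreducible representation of SU($N$), we obtain the cohomology ring of $S^2\times S^5\times\dots\times S^{2N-1}$.

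## 5. The geometry of fuzzy Lie groups

We apply the classification to connections and to the data with two Dirac operators.

### 5.1 Connections on $\Omega_D^1(\mathcal A)$

Let the metric be positive definite and the basis orthonormal. The Hermitian structure on 1-forms is $\langle a\theta^A,b\theta^B\rangle=\delta^{AB}ab^*$, and $(\theta^A)^*=-\theta^A$. A connection is specified by
$$\nabla\theta^C=-\Gamma^C_{AB}\,\theta^A\otimes\theta^B,\qquad\Gamma^C_{AB}\in\mathcal A .$$
In the terminology of [FGR], it is *real* if the $\Gamma^C_{AB}$ are self-adjoint, and *unitary* if $\Gamma^C_{AB}+(\Gamma^B_{AC})^*=0$. Its *torsion* has the components $\delta\theta^C+\Gamma^C_{AB}\theta^A\theta^B$.

**Proposition 5.1** *A real torsionless connection exists if and only if the data are of type I. In that case exactly one such connection is unitary. Its coefficients and curvature forms are those of the Levi-Civita connection of the left-invariant metric on $G$.*

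*Proof:* For spherical data, $t$ and the $\theta^A\theta^B$ with $A<B$ form a basis of $\Omega^2_D(\mathcal A)$. By (3.3), the coefficient of $t$ in the torsion is $2X^C+\sum_A\Gamma^C_{AA}$. It cannot vanish for a real connection, since $X^C$ is skew-adjoint and non-zero.

In type I, the conditions on a real connection read $\Gamma^C_{AB}-\Gamma^C_{BA}=f^C_{AB}$ and $\Gamma^C_{AB}=-\Gamma^B_{AC}$. Their only solution is given by Koszul's formula,
$$\Gamma^C_{AB}=\tfrac12\big(f^C_{AB}-f^A_{BC}+f^B_{CA}\big).$$
The connection forms lie in $1\otimes\bigwedge\mathfrak g^*$, which by Theorem 3.2 is the differential algebra of left-invariant forms on $G$. So the Cartan structure equations give the classical curvature forms. ∎

By Proposition 2.6, this extends [FGR, Corollary 3.8] to all fuzzy Lie groups and all left-invariant metrics. The curvature does not depend on the cut-off.

### 5.2 Remarks on $N=(1,1)$

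Let $\mathcal A=\operatorname{End}\mathcal H_\Lambda$, where $\mathfrak g$ is semisimple and acts faithfully, and let the metric be bi-invariant. In [FGR, section 3.4.2], the Dirac operators for left and right translations are combined into a nilpotent operator $\tilde d=\frac12(\mathcal D+i\overline{\mathcal D})$. They are built from two anticommuting sets of Clifford generators $\psi^A$ and $\overline\psi{}^A$, and
$$2[\tilde d,a]=\partial_Aa\otimes i\psi^A+\overline\partial_Aa\otimes i\,(i\overline\psi{}^A). \tag{5.1}$$
The complex $\Omega^\bullet_{\tilde d}(\mathcal A)$ is $\Omega^\bullet(\mathcal A)/J$, with $J$ defined by $\delta a\mapsto[\tilde d,a]$.

**Theorem 5.2** *The cohomology ring of $\Omega^\bullet_{\tilde d}(\mathcal A)$ is the direct sum of $|\Lambda|$ copies of*
$$\mathbb C[t]/(t^2)\otimes H^\bullet(G\times G)/(\varphi).$$
*For the fuzzy 3-sphere at level $k$, it consists of $k+1$ copies of $H^\bullet(S^2\times S^3)$.*

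*Proof:* Eq. (5.1) is (2.1) for the group $G\times G$ and the indefinite invariant form $g\oplus(-g)$. The left and right Casimir operators agree on $\mathcal H_\Lambda$, so these data are of type II, with $Q=0$. By Theorem 3.2, $\Omega^\bullet_{\tilde d}(\mathcal A)$ is the complex of subsection 4.3. Since $\mathcal H_\Lambda$ is multiplicity-free, $\mathcal A^{G\times G}=\mathbb C^{|\Lambda|}$. Now apply Theorem 4.5. ∎

## 6. Directions for future work

**(1)** Apart from direct sums, we have not treated algebras with non-trivial invariant ideals. The module of 1-forms then need not be projective, as the rotation action of the circle on $C(S^2)$ shows. It would be interesting to describe the auxiliary forms near singular orbits.

**(2)** In type III we have computed the cohomology groups, but not the ring structure.

**(3)** Our calculation uses a Lie algebra of derivations. It does not address the relation between the fuzzy 3-sphere and $U_q(sl_2)$ suggested in [FGR]. A first step would be an analogue of Lemma 3.1 for twisted derivations.

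## References

[AM] A. Alekseev, E. Meinrenken, *The non-commutative Weil algebra*, Invent. Math. **139** (2000) 135–172

[BGL] J. Bhowmick, D. Goswami, G. Landi, *On the Koszul formula in noncommutative geometry*, arXiv:1910.09306

[BGM] J. Bhowmick, D. Goswami, S. Mukhopadhyay, *Levi-Civita connections for a class of spectral triples*, arXiv:1809.06721

[CE] C. Chevalley, S. Eilenberg, *Cohomology theory of Lie groups and Lie algebras*, Trans. Amer. Math. Soc. **63** (1948) 85–124

[Co] A. Connes, *Noncommutative Geometry*, Academic Press 1994

[CW] U. Carow-Watamura, S. Watamura, *Differential calculus on fuzzy sphere and scalar field*, q-alg/9710034

[Di] J. Dixmier, *C\*-algebras*, North-Holland 1977

[DKM] M. Dubois-Violette, R. Kerner, J. Madore, *Noncommutative differential geometry of matrix algebras*, J. Math. Phys. **31** (1990) 316–322

[FaG] F. Fathizadeh, O. Gabriel, *On the Chern–Gauss–Bonnet theorem and conformally twisted spectral triples for C\*-dynamical systems*, arXiv:1506.07913

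[FG] J. Fröhlich, K. Gawędzki, *Conformal field theory and the geometry of strings*, CRM Proceedings and Lecture Notes **7** (1994) 57–97

[FGR] J. Fröhlich, O. Grandjean, A. Recknagel, *Supersymmetric quantum theory and non-commutative geometry*, Commun. Math. Phys. **203** (1999) 119–184, math-ph/9807006

[FP] G. Fiore, F. Pisacane, *Fuzzy circle and new fuzzy sphere through confining potentials and energy cutoffs*, arXiv:1709.04807

[GP] H. Grosse, P. Prešnajder, *The Dirac operator on the fuzzy sphere*, Lett. Math. Phys. **33** (1995) 171–181

[Gr] O. Grandjean, *Non-commutative differential geometry*, Ph.D. Thesis, ETH Zürich 1997 (results as reported in [FGR])

[Ko] B. Kostant, *A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups*, Duke Math. J. **100** (1999) 447–501

[Ksz] J.-L. Koszul, *Homologie et cohomologie des algèbres de Lie*, Bull. Soc. Math. France **78** (1950) 65–127

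[Ri1] M.A. Rieffel, *Cotangent bundles for "matrix algebras converge to the sphere"*, arXiv:1907.06263

[Ri2] M.A. Rieffel, *Dirac operators for matrix algebras converging to coadjoint orbits*, arXiv:2108.01136

[RS] A. Recknagel, R.R. Suszek, *Non-commutative Weitzenböck geometry, gerbe modules, and WZW branes*, hep-th/0612124

[V] M. Verhoeven, *Spectral truncations of SU(2) and the spectral localizer*, arXiv:2610.19791
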